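\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Continuity of the optimal flux for a two-phase material]
{Continuity of the optimal flux for a two-phase material
governed by the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the mixtures of two materials which maximize the $p$-Laplacian
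energy in a bounded open set $\Om\subset\R^N$. Casado-D\'iaz, Conca and
V\'asquez-Varas proved that the flux of the relaxed problem is bounded when
$\Om$ is of class $C^{1,1}$ and the source belongs to $L^q(\Om)$, $q>N$.
We prove that the flux is continuous, in every dimension and for every
$p\in(1,\infty)$. This holds in the interior of any open set, and up to the
boundary when $\Om$ is of class $C^{1,\lambda}$. The exponent $q=N$ is not
enough. It follows that the direction of lamination varies continuously and
that the level sets of the state are $C^1$ wherever the flux does not vanish,
although the gradient of the state may jump. To our knowledge, continuity was
not known for $N\ge3$, even for $p=2$ and a constant source.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the regularity of the optimal designs in the control
problem
\begin{equation}\label{original}
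\left\{\begin{array}{c}
\displaystyle\max_{\omega}\int_\Om
(\alpha\chi_\omega+\beta\chi_{\Om\setminus\omega})|\nabla u|^p\,dx\\[3mm]
-\dv\big((\alpha\chi_\omega+\beta\chi_{\Om\setminus\omega})
|\nabla u|^{p-2}\nabla u\big)=f\ \text{ in }\Om\\[2mm]
u\in W^{1,p}_0(\Om),\quad \omega\subset\Om\text{ measurable},
\quad|\omega|\le\kappa .
\end{array}\right.
\end{equation}
Here $\Om\subset\R^N$ is bounded and open, $N\ge2$, $1<p<\infty$,
$0<\alpha<\beta$, $0<\kappa<|\Om|$ and $f\in W^{-1,p'}(\Om)$. The constants
$\alpha,\beta$ describe two materials, and only an amount $\kappa$ of the
first one is available. For $p=2$ this is the classical problem of the
stiffest two-material bar in torsion (\cite{GKR}, \cite{MT}).

An optimal set seldom exists, because fine laminations do better.
Casado-D\'iaz, Conca and V\'asquez-Varas \cite{CCV} showed that, after
dividing $f$ by $\beta$ and setting $c=(\beta/\alpha)^{1/(p-1)}-1$, the
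relaxation of \eqref{original} is
\begin{equation}\label{relaxed}
\left\{\begin{array}{c}
\displaystyle\min_{u,\theta}\Big\{\frac1p\int_\Om
\frac{|\nabla u|^p}{(1+c\theta)^{p-1}}\,dx-\langle f,u\rangle\Big\}\\[3mm]
\displaystyle u\in W^{1,p}_0(\Om),\quad\theta\in L^\infty(\Om;[0,1]),
\quad\int_\Om\theta\,dx\le\kappa,
\end{array}\right.
\end{equation}
and that all its solutions $(\hat u,\hat\theta)$ have the same flux
\[
\hat\sigma=\frac{|\nabla\hat u|^{p-2}\nabla\hat u}{(1+c\hat\theta)^{p-1}} .
\]
The modulus of $\hat\sigma$ locates the pure phases, and its direction is
normal to the layers of the optimal laminate. The main regularity theorem of
\cite{CCV}, Theorem 4.1, extends the case $p=2$ treated in \cite{Cas}. For
$\Om$ of class $C^{1,1}$, it gives $\hat\sigma\in L^\infty(\Om)^N$ if
$f\in L^q(\Om)$ with $q>N$, and $\hat\sigma\in H^1(\Om)^N$ if
$f\in W^{1,1}(\Om)\cap L^2(\Om)$. For $N\ge3$ these properties still allow
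defects such as $x/|x|$ in the direction of lamination.

Our main result, Theorem \ref{main}, excludes all discontinuities. Under the
hypothesis on $f$ which gave boundedness, and a weaker one on $\Om$, we prove
\[
f\in L^q(\Om),\ q>N,\quad\Om\in C^{1,\lambda}
\quad\Longrightarrow\quad\hat\sigma\in C^0(\overline\Om)^N .
\]
Interior continuity needs no assumption on $\Om$.

The difficulty is that $\hat u$ minimizes a radial integrand which is affine
in the radial direction on a whole annulus. The equation thus degenerates on
an open, non-convex set of gradients. We first show that a flux which is
close to a constant on average is uniformly close to it. We then choose a
blow-up limit for which the convex hull of the gradient image is the same at
all scales, and prove that its flux is constant. Extreme points of this hull
inside the annulus produce flat level sets, and two such level sets cannot
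cross. This forces a corner of the hull on the inner sphere, where the
missing derivative can be recovered from the symmetry of the Hessian. The
source and the boundary are treated as perturbations.

We end with the earlier work on continuity. Local Sobolev regularity of the
stress for this type of integrand is due to Carstensen and M\"uller
\cite{CM}. The closest result to ours is that of Lledos \cite{Lle}, who
proves continuity of the stress for a class of degenerate equations with
constant right-hand side in dimension two. His result in higher dimensions
concerns the distance from the gradient to a degeneracy set contained in a
plane. The theorems of Santambrogio and Vespri \cite{SV} ($N=2$) and of
Colombo and Figalli \cite{CF} (any $N$) control the gradient outside a convex
set containing the degeneracy. Here they say nothing on the annulus or on the
ball it surrounds. The recent results of Lacombe \cite{Lac} and of Lamy and
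Tione \cite{LT} are about strictly monotone fields in the plane. Mooney
\cite{Moo} has shown that in $\R^4$ even strict convexity of the integrand
does not make Lipschitz minimizers $C^1$.

Several of our tools are borrowed. Localizing the gradient image by means of
convex subsolutions is the approach of \cite{DSS}, \cite{CF} and \cite{Moo}.
Controlling $D\sigma$ by ${\rm tr}\,(D\sigma)^2$ comes from \cite{CiMa} and
\cite{GM}, and Caccioppoli inequalities weighted by another function of the
gradient are used in \cite{BBJ}. The propagation of maxima is Bony's argument
\cite{Bon} with Hopf's barrier. The iterations with moving levels in Section
\ref{sec:proof} are in the spirit of \cite{KM}.

\section{Position of the problem. Optimality conditions and regularization}

We use the following optimality conditions \cite[Theorem 3.1]{CCV}. An
admissible pair $(\hat u,\hat\theta)$ solves \eqref{relaxed} if and only if
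$-\dv\hat\sigma=f$ and there is $\hat\mu\ge0$ such that either $\hat\mu=0$
and $\hat\theta=1$ a.e.\ in $\{\nabla\hat u\ne0\}$, or $\hat\mu>0$ and
\begin{equation}\label{theta}
\hat\theta=\min\Big\{1,\frac1c\Big(\frac{|\nabla\hat u|}{\hat\mu}-1\Big)_+
\Big\},\qquad\int_\Om\hat\theta\,dx=\kappa .
\end{equation}
Put $L=1+c$ and
\[
\cA(\xi)=a(|\xi|)\frac{\xi}{|\xi|},\qquad
a(s)=\begin{cases}s^{p-1}&\text{if }0\le s\le1\\
1&\text{if }1\le s\le L\\ (s/L)^{p-1}&\text{if }s\ge L.\end{cases}
\]
If $\hat\mu>0$, then $u=\hat u/\hat\mu$ satisfies
$\cA(\nabla u)=\hat\sigma/\hat\mu^{p-1}$. After dividing $f$ by
$\hat\mu^{p-1}$ we have
\begin{equation}\label{eq}
-\dv\cA(\nabla u)=f\ \text{ in }\Om,\qquad u\in W^{1,p}_0(\Om).
\end{equation}
We write $B_r=B_r(0)$. Suprema of measurable functions are essential suprema.
Note that $L^{1-p}s^{p-1}\le a(s)\le s^{p-1}$.

\begin{lemma}\label{mono}
Let $p_*=\min\{1,p'/2\}$. For $X,Y\in L^p(U)^N$,
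\begin{equation}\label{monoineq}
\int_U|\cA(X)-\cA(Y)|^{p'}\le
C\Big(\int_U(\cA(X)-\cA(Y))\cdot(X-Y)\Big)^{p_*}
\Big(\int_U|X|^p+|Y|^p\Big)^{1-p_*}.
\end{equation}
Moreover, assume that on every ball of $\R^N$ the functions $v_n$ are
equi-Lipschitz, converge uniformly to $v$, and satisfy
$\dv\cA(\nabla v_n)\to0$ in $W^{-1,p'}$. Then
$\cA(\nabla v_n)\to\cA(\nabla v)$ in $L^{p'}_{loc}$ and
$\dv\cA(\nabla v)=0$.
\end{lemma}

\begin{proof}
The matrix $D\cA(\xi)$ is symmetric and $0\le D\cA(\xi)\le C|\xi|^{p-2}I$.
Hence $E:=\cA(\xi)-\cA(\zeta)=B(\xi-\zeta)$, with $B$ symmetric and
$0\le B\le C(|\xi|+|\zeta|)^{p-2}I$. This gives
\[
|E|^2\le C(|\xi|+|\zeta|)^{p-2}E\cdot(\xi-\zeta).
\]
If $p\ge2$, raise this to the power $p'/2$ and use H\"older's inequality. If
$p<2$, multiply it by $|E|^{p'-2}\le C(|\xi|+|\zeta|)^{2-p}$. This proves
\eqref{monoineq}. For the second assertion, the test function $\eta(v_n-v)$,
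with $\eta$ a cut-off, gives
$\int\eta(\cA(\nabla v_n)-\cA(\nabla v))\cdot\nabla(v_n-v)\to0$, and
\eqref{monoineq} applies.
\end{proof}

We now regularize $\cA$. For small $\ep>0$ take
$\gamma_\ep\in C^\infty([0,\infty))$ with
\[
\gamma_\ep=1\text{ on }[0,\ep],\quad
\gamma_\ep=p-1\text{ on }[2\ep,1]\cup[L+\ep,\infty),\quad
\gamma_\ep=\ep\text{ on }[1+\ep,L],
\]
and monotone on each of the three remaining intervals. Define
\[
a_\ep(s)=\exp\int_1^s\frac{\gamma_\ep(t)}t\,dt,\qquad
b_\ep(s)=\frac{a_\ep(s)}s,\qquad\cA_\ep(\xi)=b_\ep(|\xi|)\xi .
\]
Then $\cA_\ep$ is a smooth diffeomorphism of $\R^N$ and the gradient of a
convex function. It agrees with $\cA$ for $2\ep\le|\xi|\le1$, it is a
multiple of $|\xi|^{p-2}\xi$ for $|\xi|\ge L+\ep$, and
\begin{equation}\label{conv}
\lim_{\ep\to0}\ \sup_{\xi}\frac{|\cA_\ep(\xi)-\cA(\xi)|}{1+|\xi|^{p-1}}=0 .
\end{equation}
Let $w$ be a smooth solution of
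\begin{equation}\label{reg}
-\dv\cA_\ep(\nabla w)=g .
\end{equation}
We set $s=|\nabla w|$, $\nu=\nabla w/s$, $P=I-\nu\otimes\nu$ and
\[
A=D\cA_\ep(\nabla w)=b_\ep(s)\big(P+\gamma_\ep(s)\,\nu\otimes\nu\big),
\qquad\cL=\dv(A\nabla\,\cdot\,).
\]
We also write $|X|_A^2=AX\cdot X$ and
$|D^2w|_A^2=\sum_k|\nabla\partial_kw|_A^2$. Differentiating \eqref{reg} gives
$\cL\partial_kw=-\partial_kg$. Therefore, for smooth $H$,
\begin{equation}\label{LH}
\cL[H(\nabla w)]=\sum_{k,l}\partial_{kl}H(\nabla w)\,
A\nabla\partial_kw\cdot\nabla\partial_lw-DH(\nabla w)\cdot\nabla g .
\end{equation}

Two classical estimates will be needed for a uniformly elliptic matrix
$\tilde A$ with bounded measurable entries and a function $y\ge0$ in $H^1$
(\cite[Theorem 4.1]{HL}, \cite[Theorem 8.18]{GT}). If
$\dv(\tilde A\nabla y)\ge0$ in $B_1$, then
$\sup_{B_r}y\le C_r\int_{B_1}y$ for $r<1$. If $\dv(\tilde A\nabla y)\le t$ in
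$B_4$ for a constant $t\ge0$, then $\int_{B_2}y\le C(\inf_{B_1}y+t)$. We also
use the interior smoothness of solutions of smooth, nondegenerate equations
with $p$-growth \cite{Giu}.

\section{Regularity for the relaxed problem}

We state the main results first. They are proved in Section \ref{sec:proof}.

\begin{theorem}\label{main}
Let $\Om\subset\R^N$ be a bounded open set, $N\ge2$, $1<p<\infty$, $q>N$, and
let $(\hat u,\hat\theta)$ be a solution of \eqref{relaxed}, with flux
$\hat\sigma$.
\begin{enumerate}
\item If $f\in W^{-1,p'}(\Om)\cap L^q_{loc}(\Om)$, then
$\hat\sigma\in C^0(\Om)^N$.
\item If $f\in L^q(\Om)$ and $\Om$ is of class $C^{1,\lambda}$ for some
$\lambda\in(0,1]$, then $\hat\sigma\in C^0(\overline\Om)^N$ and
$\hat u\in W^{1,\infty}(\Om)$. Moreover, $\hat\sigma$ is normal to
$\partial\Om$ at every boundary point.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor}
Under the hypotheses of (1), assume $\hat\mu>0$.
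\begin{enumerate}
\item The sets $\Om_\beta=\{|\hat\sigma|<\hat\mu^{p-1}\}$ and
$\Om_\alpha=\{|\hat\sigma|>\hat\mu^{p-1}\}$ are open. We have $\hat\theta=0$
a.e.\ in $\Om_\beta$, $\hat\theta=1$ a.e.\ in $\Om_\alpha$, and
$\hat u\in C^1(\Om_\alpha\cup\Om_\beta)$.
\item In the open set $\{\hat\sigma\neq0\}$, which contains the mixing zone,
every level set of $\hat u$ is a $C^1$ hypersurface with normal
$\hat\sigma/|\hat\sigma|$.
\item Every point of local extremum of $\hat u$ has a neighborhood filled
with the pure material $\beta$.
\end{enumerate}
\end{cor}

\begin{rem}
Neither $\nabla\hat u$ nor $\hat\theta$ is continuous in general. If $\Om$ is
a ball centered at $0$ and $f=1$, then $\hat\sigma=-x/N$ and $\hat\theta$ is
the characteristic function of a shell.
\end{rem}

\begin{rem}
The theorem fails for $q=N$. Take $p=2$, $\Om=B_1$ and
$\hat u=\eta\,x_1\log\log(1/|x|)$, where $\eta\in C_c^\infty(B_{1/4})$ equals
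$1$ near $0$. Then $\hat u\in W^{2,N}(\Om)$ and $\cA$ is Lipschitz, so
$f:=-\dv\cA(\nabla\hat u)\in L^N(\Om)$. Define $\hat\theta$ and $\kappa$ by
\eqref{theta} with $\hat\mu=1$. The pair $(\hat u,\hat\theta)$ is optimal and
its flux is unbounded.
\end{rem}

The rest of this section contains the local estimates on which the proof
rests. The first is a version of De Giorgi's lemma.

\begin{lemma}\label{DG}
Let $y\in H^1_{loc}(B_1)$, $0\le y\le1$, satisfy
\begin{equation}\label{DGhyp}
\int\eta^2(y-k)_+^2|\nabla y|^2\le C_0\int_{\{y>k\}}(\eta^2+|\nabla\eta|^2),
\qquad\forall\,k\in[0,1),\ \forall\,\eta\in C_c^\infty(B_1).
\end{equation}
Then, with $C$ depending only on $N$ and $C_0$,
\begin{equation}\label{DGconc}
\sup_{B_{1/2}}(y-k)_+\le C\Big(\int_{B_1}(y-k)_+\Big)^{1/(8N)},
\qquad\forall\,k\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $S(k,r)=|B_r\cap\{y>k\}|$. The embedding
$H^1_0(B_1)\subset L^{2N/(N-1)}(B_1)$, applied to $\eta(y-k)_+^2$, gives
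\[
(l-k)^4S(l,r)^{1-1/N}\le C(R-r)^{-2}S(k,R),\qquad l>k\ge0,\quad r<R\le1 .
\]
For $k'\ge0$ and $t>0$ put $S_i=S(k'+t-2^{-i}t,\,2^{-1}+2^{-i-1})$. Then
$S_{i+1}\le(C2^{6i}t^{-4}S_i)^{N/(N-1)}$, so $S_i\to0$ if
$t\ge CS(k',1)^{1/(4N)}$. In that case $y\le k'+t$ in $B_{1/2}$. Now let
$J=\int_{B_1}(y-k)_+$ and take $k'=k+J^{1/2}$, for which
$S(k',1)\le J^{1/2}$.
\end{proof}

Next we construct neighborhoods of a given flux whose preimages are convex.

\begin{lemma}\label{hlemma}
Given $\sigma_0\in\R^N$ and $\delta>0$, there is a Lipschitz function
$h:\R^N\to[0,1]$ with $h(\sigma_0)=0$ and $h=1$ outside $B_\delta(\sigma_0)$,
such that for all small $\ep$ the functions $h\circ\cA_\ep$ are
equi-Lipschitz and the sets $\{h\circ\cA_\ep\le k\}$, $0\le k<1$, are convex.
\end{lemma}

\begin{proof}
Let $G(\sigma)=|\sigma|^{p'-2}\sigma$ and
\[
h_0(\sigma)=\begin{cases}
|\sigma|&\text{if }\sigma_0=0\\
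|G(\sigma)-G(\sigma_0)|&\text{if }|\sigma_0|\ne0,1\\
\max\Big\{|\sigma|-1,\ 1-\dfrac{\sigma_0\cdot\sigma}{|\sigma|},\
\dfrac{1-\sigma_0\cdot G(\sigma)}2\Big\}&\text{if }|\sigma_0|=1,
\end{cases}
\]
with $h_0(0)=1$ in the last case. The function $h_0$ is Lipschitz near
$\sigma_0$, and the sets $\{h_0\le t\}$ shrink to $\sigma_0$ as $t\to0$. Take
$h=\min\{1,(h_0/\rho-1)_+\}$ with $\rho$ small. The gradient of
$h\circ\cA_\ep$ is supported in a fixed compact subset of
$\R^N\setminus\{0\}$, on which $D\cA_\ep$ is bounded uniformly in $\ep$.

It remains to show that $\{h_0\circ\cA_\ep\le t\}$ is convex for
$\rho\le t<2\rho$. In the first case it is a ball. In the second case it is
also a ball, because $G\circ\cA_\ep$ is a multiple of the identity on each of
the regions $2\ep\le|\xi|\le1$ and $|\xi|\ge L+\ep$. In the third case it is
\[
\{a_\ep(|\xi|)\le1+t\}\cap\{\sigma_0\cdot\xi\ge(1-t)|\xi|\}
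\cap\{\sigma_0\cdot\xi\ge1-2t\},
\]
the intersection of a ball, a convex cone and a half-space. Indeed, in the
cone the conditions $\sigma_0\cdot G(\cA_\ep(\xi))\ge1-2t$ and
$\sigma_0\cdot\xi\ge1-2t$ both hold if $|\xi|\ge1$, coincide if
$2\ep\le|\xi|\le1$, and both fail if $|\xi|\le2\ep$.
\end{proof}

\begin{lemma}\label{key}
Let $w\in C^\infty(B_1)$ solve \eqref{reg}, with $|\nabla w|\le M$ and
$|\nabla g|\le1$, and put $\sigma=\cA_\ep(\nabla w)$. Then
$\int_{B_{1/2}}|D\sigma|^2\le C$. If $h$ is given by Lemma \ref{hlemma} and
$\ep$ is small, then $y=h(\sigma)$ satisfies \eqref{DGconc}. The constants
depend on $N,p,L,M$ and $h$, but not on $\ep$.
\end{lemma}

\begin{proof}
For every compactly supported Lipschitz field $\varphi$ we have
\begin{equation}\label{diffeq}
\sum_k\int\partial_k\sigma\cdot\nabla\varphi_k=\int\nabla g\cdot\varphi,
\qquad\partial_k\sigma=A\nabla\partial_kw .
\end{equation}
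Let $X=\nabla w+\sigma$, which is bounded, and
$Q=\sum_k\partial_k\sigma\cdot\nabla X_k$. In an orthonormal basis of
eigenvectors of $A$, with eigenvalues $a_i$,
\[
Q=\sum_{i,k}a_i(1+a_k)(\partial_{ik}w)^2,\quad
|D\sigma|^2=\sum_{i,k}a_i^2(\partial_{ik}w)^2,\quad
|D^2w|_A^2=\sum_{i,k}a_i(\partial_{ik}w)^2 .
\]
The eigenvalues are mutually comparable where $s\le1$ and bounded where
$s\ge1$. Thus $a_i\le C(1+a_k)$ and
\begin{equation}\label{Q}
|D\sigma|^2+|D^2w|_A^2\le CQ .
\end{equation}
Let $d\ge0$ be locally Lipschitz and take $\varphi=\eta^2d^2X$ in
\eqref{diffeq}. Since
$|(D\sigma\,X)\cdot\nabla d|\le C|D^2w|_A|\nabla d|_A$, Young's inequality
and \eqref{Q} give
\begin{equation}\label{weighted}
\int\eta^2d^2Q\le C\int\eta^2|\nabla d|_A^2+C\int d^2(\eta^2+|\nabla\eta|^2).
\end{equation}
The choice $d=1$ proves the first assertion.

Now fix $k\in[0,1)$. Let $\pi$ be the projection on the closed convex set
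$\{h\circ\cA_\ep\le k\}$, and put $V=\nabla w-\pi(\nabla w)$ and $d=|V|$.
Then $d\le C$, $\{d>0\}=\{y>k\}$ and $(y-k)_+\le Cd$. The map $T=I-\pi$
satisfies $(T\xi-T\zeta)\cdot(\xi-\zeta)\ge|T\xi-T\zeta|^2$. Hence, at almost
every point and in the basis above,
\[
\sum_l\partial_l\sigma\cdot\nabla V_l
=\sum_ia_i\,\partial_i\nabla w\cdot\partial_iV
\ge\sum_ia_i|\partial_iV|^2\ge|\nabla d|_A^2 .
\]
Taking $\varphi=\eta^2V$ in \eqref{diffeq} we get
\[
\int\eta^2|\nabla d|_A^2\le2\int|\eta|\,d\,|D\sigma||\nabla\eta|+\int\eta^2d .
\]
Insert this in \eqref{weighted}, and absorb the term containing $D\sigma$ by
Young's inequality and \eqref{Q}. The result is
\[
\int\eta^2d^2|D\sigma|^2\le C\int_{\{d>0\}}(\eta^2+|\nabla\eta|^2).
\]
As $|\nabla y|\le C|D\sigma|$, this gives \eqref{DGhyp}, and Lemma \ref{DG}
applies.
\end{proof}

\begin{lemma}\label{homog}
Let $v\in W^{1,p}(B_1)$ and $\sigma=\cA(\nabla v)$ satisfy $\dv\sigma=0$.
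There is $C_1=C_1(N,p,L)\ge1$ such that
\begin{equation}\label{H1}
\sup_{B_{1/2}}(|\sigma|^{p'}-k)_+\le C_1\fint_{B_1}(|\sigma|^{p'}-k)_+,
\qquad\forall\,k\ge2 .
\end{equation}
If $\fint_{B_1}|\nabla v|^p\le M$ and $h$ is given by Lemma \ref{hlemma},
then, with $C=C(N,p,L,M,h)$,
\begin{equation}\label{H2}
\sup_{B_{1/4}}(h(\sigma)-k)_+\le
C\Big(\fint_{B_1}(h(\sigma)-k)_+\Big)^{1/(8N)},\qquad\forall\,k\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $w_\ep\in v+W^{1,p}_0(B_1)$ solve \eqref{reg} with $g=0$. It is smooth in
$B_1$ and $\|\nabla w_\ep\|_{L^p}\le C(1+\|\nabla v\|_{L^p})$. Test both
equations with $w_\ep-v$. By \eqref{conv} and \eqref{monoineq},
$\sigma_\ep=\cA_\ep(\nabla w_\ep)$ converges to $\sigma$ in $L^{p'}(B_1)^N$.

Let $Y=|\sigma_\ep|^{p'}$. For small $\ep$, on $\{Y\ge2\}$ we have $s>L+\ep$.
There $Y$ is a multiple of $s^p$ and $s^{2-p}A$ is uniformly elliptic, with
constants independent of $\ep$. Since $\cL(s^2)\ge0$ by \eqref{LH}, we have
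$\dv(s^{2-p}A\nabla Y)\ge0$ on that set. So $(Y-k)_+$ is a subsolution of a
uniformly elliptic equation in $B_1$, and \eqref{H1} holds for $\sigma_\ep$.
In particular $\nabla w_\ep$ is bounded in $B_{1/2}$ in terms of $M$. Lemma
\ref{key}, rescaled to $B_{1/2}$, gives \eqref{H2} for $\sigma_\ep$. It
remains to let $\ep\to0$.
\end{proof}

\section{Rigidity of the blow-up limits}

For a Lipschitz function $v$ on $\R^N$ and $0<r\le\infty$, let $K_r(v)$ be
the smallest closed convex set which contains $\nabla v(x)$ for a.e.\
$x\in B_r$.

\begin{prop}\label{rigid}
Let $v$ be a Lipschitz solution of $\dv\cA(\nabla v)=0$ in $\R^N$ such that
$K_r(v)=K_\infty(v)$ for every $r>0$. Then $\cA(\nabla v)$ is constant.
\end{prop}

The function $v$ need not have second derivatives. We therefore need an
approximation which does not enlarge the convex hull of the gradient image.

\begin{lemma}\label{approx}
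Let $v$ be a Lipschitz solution of $\dv\cA(\nabla v)=0$ in $\R^N$ and
$K=K_\infty(v)$. There exist $\ep_j\to0$ and $w_j\in C^\infty(\R^N)$ such that
$\nabla w_j\in K$ everywhere, $w_j\to v$ locally uniformly, and
$g_j:=-\dv\cA_{\ep_j}(\nabla w_j)\to0$ in $W^{1,\infty}_{loc}(\R^N)$.
\end{lemma}

\begin{proof}
Fix $\tau>0$ and let $v_\ep$ be a mollification of $v$. Then
$\nabla v_\ep\in K$, $|v_\ep-v|\le C\ep$, and $D^2v_\ep$ is bounded. In this
proof we modify $\gamma_\ep$ so that it equals $1$ for large $s$, without
changing $\cA_\ep$ on $K$. The equation
\[
-\dv\cA_\ep(\nabla w)+\tau(w-v_\ep)=0
\]
is then uniformly elliptic. For a large constant $C_\ep$, the functions
$v_\ep\pm C_\ep$ are a supersolution and a subsolution. Solve the equation in
$B_R$ with boundary value $v_\ep$ and let $R\to\infty$. By interior
estimates, we obtain a smooth solution $w$ in $\R^N$ with $w-v_\ep$ and
$\nabla w$ bounded.

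We use the following observation. Let $d$ be Lipschitz and $X$ a bounded
field, with $-\dv X+\tau d\le e_1$ and $X\cdot\nabla d\ge-e_2$ for constants
$e_1,e_2\ge0$. For $t,\delta>0$, the test function $(d-t)_+e^{-\delta|x|}$
gives
\begin{equation}\label{comp}
\big(\tau t-e_1-\delta\|X\|_\infty\big)\int(d-t)_+e^{-\delta|x|}\,dx
\le e_2\int e^{-\delta|x|}\,dx .
\end{equation}
First, for $z\in\R^N$, take
\[
d=w(\cdot+z)-w-\max_{\xi\in K}\xi\cdot z,\qquad
X=\cA_\ep(\nabla w(\cdot+z))-\cA_\ep(\nabla w).
\]
Since $\nabla v_\ep\in K$, we can take $e_1=e_2=0$. Choosing $\delta$ small
for each $t$, we get $d\le0$. As $z$ is arbitrary, $\nabla w\in K$.

Second, take $d=\pm(w-v)$ and $X=\pm(\cA_\ep(\nabla w)-\cA(\nabla v))$. Now
$X$ is bounded independently of $\ep$, and $e_1,e_2\to0$ as $\ep\to0$ by
\eqref{conv}. Thus $w\to v$ in $L^1_{loc}$, and so locally uniformly.
Finally, take $\tau=1/j$ and $\ep_j\le1/j$ so small that $|w_j-v|\le1/j$ in
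$B_j$. Then $g_j=(v_{\ep_j}-w_j)/j$ has the required property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Put $K=K_\infty(v)$ and $\sigma=\cA(\nabla v)$, and assume that $\sigma$ is
not constant. Take $w_j$ from Lemma \ref{approx} and put
$\sigma_j=\cA_{\ep_j}(\nabla w_j)$. The symbols $s,\nu,P,A,\cL$ refer to
$w_j$, and $o(1)$ refers to $j\to\infty$. By Lemmas \ref{mono} and \ref{key},
$\sigma_j\to\sigma$ in $L^1_{loc}$ and $\sigma\in H^1_{loc}$. Weak limits
preserve closed convex constraints and $K_r(v)=K$. So every convex function
$H$ on $\R^N$ satisfies
\begin{equation}\label{attained}
\lim_{j\to\infty}\ \sup_{B_r}H(\nabla w_j)=\max_KH,\qquad\forall\,r>0 .
\end{equation}
For $\xi\in K$, let $\Gamma(\xi)$ be the closed set of the points $x$ such
that, along a subsequence, $\nabla w_j(x_j)\to\xi$ for some $x_j\to x$.

\medskip\noindent\emph{Step 1. Regular points.}
Let $Z$ be the set of the points $x$ at which
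$r^{2-N}\int_{B_r(x)}|D\sigma|^2$ does not tend to zero with $r$. Then
$\mathcal H^{N-2}(Z)=0$ \cite[Section 2.4.3]{EG}, and $Z$ is empty if $N=2$.
For $x\notin Z$, Poincar\'e's inequality provides $r_n\to0$ and a vector
$\sigma^*(x)$ with $\fint_{B_{r_n}(x)}|\sigma-\sigma^*(x)|\to0$. Clearly
$\sigma^*=\sigma$ a.e. We claim that
\begin{equation}\label{regular}
x\in\Gamma(\xi)\setminus Z\quad\Longrightarrow\quad\cA(\xi)=\sigma^*(x).
\end{equation}
Given $\delta>0$, take $h$ from Lemma \ref{hlemma} with
$\sigma_0=\sigma^*(x)$. The average of $h(\sigma_j)$ on $B_{r_n}(x)$ is as
small as we wish if first $n$ and then $j$ are large. By Lemma \ref{key},
$h(\sigma_j)<1$ in $B_{r_n/2}(x)$, and so $|\sigma_j-\sigma^*(x)|<\delta$
there. This proves \eqref{regular}.

\medskip\noindent\emph{Step 2. Propagation.}
Let $\cF$ be the set of the points $\xi_0\in K$ which maximize on $K$ the
distance to some point $\xi_1$. Moving $\xi_1$ away from $\xi_0$ along the
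line joining them, we may assume that $\xi_0$ is the only maximizer. A
compact convex set is the intersection of the balls containing it, so $K$ is
the closed convex hull of $\cF$. Consider $\xi_0\in\cF\setminus\{0\}$
satisfying one of the following conditions:
\begin{itemize}
\item[(E)] $|\xi_0|>L$, or $|\xi|\le1$ for all $\xi\in K$ near $\xi_0$;
\item[(D)] $|\xi_0|>1$ and $K\subset\overline B_L$.
\end{itemize}
We claim that
\begin{equation}\label{prop}
\Gamma(\xi_0)=\R^N\ \text{ in case (E)},\qquad
\Gamma(\xi_0)\supset\xi_0^\perp\ \text{ in case (D)}.
\end{equation}
Write $\Gamma=\Gamma(\xi_0)$ and $H(\xi)=|\xi-\xi_1|^2-|\xi_0-\xi_1|^2$. Then
$H<0$ on $K\setminus\{\xi_0\}$ and $H(\xi_0)=0$. By \eqref{attained},
$0\in\Gamma$.

Let $j$ be large. At the points where $\nabla w_j$ is near $\xi_0$, we have
$\gamma_{\ep_j}'(s)=0$, and $\gamma:=\gamma_{\ep_j}(s)$ equals $p-1$ in case
(E) and $\ep_j$ in case (D). At these points, using
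$b_{\ep_j}'=(\gamma-1)b_{\ep_j}/s$ and $A:D^2w_j=-g_j$, we find
\begin{equation}\label{divA}
\dv A=\frac{\gamma-1}s\big(2b_{\ep_j}(s)PD^2w_j\,\nu-g_j\nu\big),\qquad
|\dv A|\le C\big(|D^2w_j|_A+|g_j|\big).
\end{equation}
Moreover, as $j\to\infty$ and $\nabla w_j\to\xi_0$, the matrix $A$ tends to a
matrix $A_0\ge0$. Its kernel is $\{0\}$ in case (E) and $\R\xi_0$ in case
(D).

Let $z\notin\Gamma$, let $x_*$ be a point of $\Gamma$ nearest to $z$, and put
$R=|z-x_*|$, $n=(z-x_*)/R$. We show that $A_0n=0$. Otherwise, we can fix
$\Lambda>0$ so large that
\[
\psi(x)=\ell(x)+\Lambda\ell(x)^2-\frac{|x-x_*|^2}R,\qquad
\ell(x)=n\cdot(x-x_*),
\]
satisfies $A_0:D^2\psi\ge2$. Let $\rho=1/(2\Lambda)$. Outside $B_R(z)$ we
have $\ell\le|x-x_*|^2/(2R)$, and so $\psi\le-\rho^2/(4R)$ on
$\partial B_\rho(x_*)\setminus B_R(z)$. The compact set
$\partial B_\rho(x_*)\cap\{\psi\ge-\rho^2/(8R)\}$ therefore does not meet
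$\Gamma$. On it, $H(\nabla w_j)$ stays below a negative constant for large
$j$. Consequently, for small $\delta>0$ and large $j$,
\[
\Psi_j:=H(\nabla w_j)+\delta\psi\le-\delta\rho^2/(8R)
\quad\text{on }\partial B_\rho(x_*).
\]
Since $x_*\in\Gamma$ and $\psi(x_*)=0$, along a subsequence the maximum of
$\Psi_j$ on $\overline B_\rho(x_*)$ is at least $-o(1)$. So it is attained at
an interior point $x_j$, and $H(\nabla w_j(x_j))\ge-C\delta-o(1)$. For small
$\delta$ and large $j$, the vector $\nabla w_j(x_j)$ is then so close to
$\xi_0$ that \eqref{divA} and $A:D^2\psi\ge1$ hold at $x_j$. By \eqref{LH},
at that point
\[
0\ge\cL\Psi_j\ge2|D^2w_j|_A^2+\delta-C\delta|D^2w_j|_A-o(1)
\ge\delta-C\delta^2-o(1).
\]
This is impossible for small $\delta$. Hence $A_0n=0$.

It follows that the gradient of $\dist(\cdot,\Gamma)$ lies in $\ker A_0$
almost everywhere. This distance is thus constant along $(\ker A_0)^\perp$,
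and \eqref{prop} follows from $0\in\Gamma$.

\medskip\noindent\emph{Step 3. The shape of $K$.}
No point of $\cF\setminus\{0\}$ satisfies (E), for otherwise \eqref{regular}
and \eqref{prop} would make $\sigma$ constant. Let $M=\max_K|\xi|>0$. A point
where this maximum is attained belongs to $\cF$, so $1<M\le L$. After a
rotation, we may assume that it is $Me_N$.

If $\xi_0\in\cF$ and $|\xi_0|>1$, then both $\xi_0$ and $Me_N$ satisfy (D).
So $\Gamma(\xi_0)\cap\Gamma(Me_N)$ contains a linear subspace of dimension
$N-2$, and hence a point outside $Z$. By \eqref{regular},
$\xi_0/|\xi_0|=\cA(\xi_0)=\cA(Me_N)=e_N$.

Therefore $K$ is contained in the convex hull of
$\overline B_1\cup\{Me_N\}$, and every $\xi\in K$ satisfies
$|\xi|^2\le\max\{|\xi|,M\xi_N\}$. In particular
$K\cap\{\xi_N<1/M\}\subset\overline B_1$. A nonzero point of $\cF$ with
$\xi_N<1/M$, or with $|\xi|<1$, would thus satisfy (E). We conclude that
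\begin{equation}\label{shape}
\cF\subset\{0\}\cup\{|\xi|=1,\ \xi_N\ge1/M\}\cup\{te_N:1<t\le M\}.
\end{equation}
By convexity, $|\xi|\le M\xi_N$ on $K$.

\medskip\noindent\emph{Step 4. The origin is not in $K$.}
Let $y_j=a_{\ep_j}(\min\{\partial_Nw_j,1/M\})\ge0$. On the set
$\{\partial_Nw_j<1/M\}$ we have $\partial_Nw_j\le s\le M\partial_Nw_j<1$. On
$[0,1]$ the function $\gamma_\ep$ lies between $1$ and $p-1$, and
$a_\ep'=\gamma_\ep b_\ep$. Hence $\tilde A=A/a_{\ep_j}'(\partial_Nw_j)$ is
uniformly elliptic on that set, independently of $j$. Put $\tilde A=I$
elsewhere. In the weak sense,
\[
\dv(\tilde A\nabla y_j)=\cL\min\{\partial_Nw_j,1/M\}\le|\nabla g_j| .
\]
If $0\in K$, then \eqref{attained} with $H(\xi)=-\xi_N$ gives
$\inf_{B_1}y_j\to0$. By the weak Harnack inequality, $y_j\to0$ in $L^1(B_2)$.
So $\nabla w_j\to0$ in measure in $B_2$, and $K=K_2(v)=\{0\}$. This
contradicts $M>1$.

\medskip\noindent\emph{Step 5. The corner.}
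By Step 4 and \eqref{shape}, $\xi_N\ge1/M$ on $K$. Write $\xi=(\xi',\xi_N)$
and
\[
m=\max_K\frac{|\xi'|}{\xi_N}=\tan\vartheta,\qquad0\le\vartheta<\pi/2 .
\]
If $m=0$, then $K\subset[1,M]e_N$ and $\sigma=e_N$. So $m>0$. We have
\begin{equation}\label{corner}
0\le\xi_N-\cos\vartheta\le C(m\xi_N-|\xi'|),\qquad\forall\,\xi\in K .
\end{equation}
Indeed, these inequalities define a closed convex set, so it suffices to
check them on $\cF$. They are clear at the points $te_N$, $1<t\le M$. For a
unit vector making an angle $t\le\vartheta$ with $e_N$, they read
$0\le\cos t-\cos\vartheta\le C\sin(\vartheta-t)/\cos\vartheta$.

Define
\[
\phi_j=\frac{|\nabla'w_j|}{\partial_Nw_j}=\frac{|\sigma_j'|}{\sigma_{j,N}},
\qquad\phi=\frac{|\nabla'v|}{\partial_Nv}=\frac{|\sigma'|}{\sigma_N}.
\]
These functions take values in $[0,m]$. Since $\sigma_{j,N}$ is bounded away
from zero, $\phi\in H^1_{loc}$ and $\phi_j\to\phi$ in $L^2_{loc}$. Also
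$C^{-1}P\le A\le CI$. Fix $k\in(0,m)$ and $\eta\in C_c^\infty(\R^N)$, and let
$d=(\phi_j-k)_+$. The constants below do not depend on $j$, $k$ or $\eta$.

By \eqref{LH} and the convexity of $\xi\mapsto|\xi'|$, on $\{\phi_j>0\}$ we
have
\[
\dv\big((\partial_Nw_j)^2A\nabla\phi_j\big)
=\partial_Nw_j\,\cL|\nabla'w_j|-|\nabla'w_j|\,\cL\partial_Nw_j
\ge-C|\nabla g_j| .
\]
The test function $\eta^2d$ gives
\begin{equation}\label{c1}
\int\eta^2|\nabla d|_A^2\le C\int d^2|\nabla\eta|^2+o(1).
\end{equation}
Next, test $\cL\partial_Nw_j=-\partial_Ng_j$ with
$\eta^2d^2(\partial_Nw_j-\cos\vartheta)$. By \eqref{corner}, the last factor
lies between $0$ and $C(m-k)$ where $d>0$. Therefore
\begin{equation}\label{c2}
\int\eta^2d^2|\nabla\partial_Nw_j|_A^2
\le C(m-k)^2\int|\nabla(\eta d)|_A^2+o(1).
\end{equation}
These estimates also control the derivative of $\phi_j$ in the degenerate
direction $\nu$. Indeed, $\phi_j$ is a Lipschitz function of $\nu$, the
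symmetry of $D^2w_j$ gives $\partial_\nu\nu=P\nabla s/s$, and
$s=\partial_Nw_j\,(1+\phi_j^2)^{1/2}$. Thus
$|\partial_\nu\phi_j|\le C(|P\nabla\phi_j|+|P\nabla\partial_Nw_j|)$, and
\[
|\nabla\phi_j|^2\le C\big(|\nabla\phi_j|_A^2+|\nabla\partial_Nw_j|_A^2\big).
\]
Together with \eqref{c1}, \eqref{c2} and $d\le m-k$, this yields
$\int\eta^2|\nabla(d^2)|^2\le C(m-k)^2\int d^2|\nabla\eta|^2+o(1)$. By lower
semicontinuity,
\begin{equation}\label{c3}
\int\eta^2(\phi-k)_+^2|\nabla\phi|^2\le C(m-k)^4\int_{\{\phi>k\}}|\nabla\eta|^2 .
\end{equation}

For $0<t<m$, let $y_t=(\phi-m+t)_+/t$. By \eqref{c3}, $y_t$ satisfies
\eqref{DGhyp} for all $\eta\in C_c^\infty(\R^N)$, with a constant independent
of $t$. In particular $y_t^2$ is bounded in $H^1_{loc}(\R^N)$. Its limit as
$t\to0$ is the characteristic function of $\{\phi=m\}$. This function
therefore belongs to $H^1_{loc}$, and so it is constant.

If $\phi=m$ a.e., then \eqref{corner} gives $\partial_Nv=\cos\vartheta$ a.e.,
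which contradicts $Me_N\in K$. Hence $y_t\to0$ in $L^1(B_1)$. By Lemma
\ref{DG}, $y_t\le1/2$ in $B_{1/2}$ for small $t$. This means that
\[
K=K_{1/2}(v)\subset\{|\xi'|\le(m-t/2)\xi_N\},
\]
which contradicts the definition of $m$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\hat\mu=0$, then $\hat u$ solves a $p$-Laplace equation whose right-hand
side is, locally in case (1), the divergence of a H\"older continuous field.
The H\"older continuity of $\nabla\hat u$, in the interior and up to a
$C^{1,\lambda}$ boundary, is then classical (\cite{DiB}, \cite{Lie}). So we
assume $\hat\mu>0$ and work with \eqref{eq}, writing $\sigma=\cA(\nabla u)$.
We may suppose $0<\lambda\le1-N/q$. Fix $x_0\in\Om$ in case (1), or
$x_0\in\overline\Om$ in case (2).

\medskip\noindent\emph{Step 1. Comparison with the homogeneous equation.}
We claim that there is $R\in(0,1)$ with the following property, after
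extending $u$ to $B_{2R}(x_0)$ if $x_0\in\partial\Om$. For all
$x\in\overline\Om\cap B_R(x_0)$, $r\le R$ and $\varphi\in W^{1,p}_0(B_r(x))$,
\begin{equation}\label{almost}
\Big|\fint_{B_r(x)}\sigma\cdot\nabla\varphi\Big|\le
Cr^\lambda\,\Theta(x,r)^{1/p'}\Big(\fint_{B_r(x)}|\nabla\varphi|^p\Big)^{1/p},
\end{equation}
where $\Theta(x,r)=\fint_{B_r(x)}(1+|\nabla u|^p)$. If $x_0\in\Om$, this
follows from the inequalities of H\"older and Sobolev, which give
\begin{equation}\label{source}
\fint_{B_r(x)}|f\varphi|\le
Cr^{1-N/q}\|f\|_{L^q(B_r(x))}\fint_{B_r(x)}|\nabla\varphi| .
\end{equation}

If $x_0\in\partial\Om$, write $\Om$ near $x_0$ as $\{x_N>\zeta(x')\}$, with
$\zeta\in C^{1,\lambda}$. Let $n=(-\nabla\zeta,1)$, let $\varrho_t$ be a
standard mollifier in $\R^{N-1}$, and put
\[
\Phi(y',t)=(y',\zeta(y'))+t\,(\varrho_{|t|}*n)(y').
\]
Since $n\in C^{0,\lambda}$, the map $\Phi$ is $C^1$ and
$D\Phi(y',t)=D\Phi(y',0)+O(|t|^\lambda)$. The first $N-1$ columns of
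$D\Phi(y',0)$ span the tangent plane and the last one is the normal $n$. So
$\Phi$ is a local diffeomorphism, and $T(\Phi(y',t))=\Phi(y',-t)$ defines a
$C^1$ involution near $x_0$. It fixes $\partial\Om$ and exchanges its two
sides. Moreover, $DT(x)$ differs from an orthogonal matrix by
$O(\dist(x,\partial\Om)^\lambda)$.

Outside $\overline\Om$ we set $u=-u\circ T$, $\sigma=\cA(\nabla u)$ and
\[
f=-|\det DT|\,f\circ T,\qquad
\tilde\sigma=-|\det DT|\,(DT)^{-1}\sigma\circ T .
\]
In $\Om$ we set $\tilde\sigma=\sigma$. The extension of $u$ is in $W^{1,p}$,
and that of $f$ is in $L^q$. Testing \eqref{eq} with
$\varphi-\varphi\circ T$ shows that $-\dv\tilde\sigma=f$ in a neighborhood of
$x_0$. The map $\cA$ commutes with orthogonal matrices and
$|D\cA(\xi)|\le C|\xi|^{p-2}$. Therefore
\[
|\tilde\sigma-\sigma|\le
C\dist(\cdot,\overline\Om)^\lambda\,|\nabla u|^{p-1}.
\]
For $x\in\overline\Om$, this distance is at most $r$ on $B_r(x)$. Together
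with \eqref{source}, this proves \eqref{almost}.

Let $v\in u+W^{1,p}_0(B_r(x))$ be a solution of $\dv\cA(\nabla v)=0$, obtained
by minimization, and put $\sigma_{x,r}=\cA(\nabla v)$. Then
$\fint_{B_r(x)}|\nabla v|^p\le C\Theta(x,r)$. Taking $\varphi=u-v$ in
\eqref{almost} and using \eqref{monoineq}, we get
$\fint_{B_r(x)}|\sigma-\sigma_{x,r}|^{p'}\le Cr^{\lambda p_*}\Theta(x,r)$.
With $\lambda'=\lambda p_*/p'$, H\"older's inequality then gives
\begin{equation}\label{err}
\fint_{B_r(x)}\Big(|\sigma-\sigma_{x,r}|
+\big||\sigma|^{p'}-|\sigma_{x,r}|^{p'}\big|\Big)\le Cr^{\lambda'}\Theta(x,r).
\end{equation}

\medskip\noindent\emph{Step 2. Boundedness.}
Fix $x\in\overline\Om\cap B_R(x_0)$. Let $r_i=2^{-i}R$, $k_0=2$ and
\[
J_i=\fint_{B_{r_i}(x)}(|\sigma|^{p'}-k_i)_+,\qquad
k_{i+1}=k_i+C_1\fint_{B_{r_i}(x)}(|\sigma_{x,r_i}|^{p'}-k_i)_+ .
\]
By \eqref{H1}, $|\sigma_{x,r_i}|^{p'}\le k_{i+1}$ in $B_{r_{i+1}}(x)$. Put
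$E_i=k_i+C_1J_i$, so that $\Theta(x,r_i)\le CE_i$. From \eqref{err} we obtain
\[
k_{i+1}\le E_i+Cr_i^{\lambda'}E_i,\qquad J_{i+1}\le Cr_i^{\lambda'}E_i .
\]
Hence $E_{i+1}\le(1+Cr_i^{\lambda'})E_i$, and the sequence $E_i$ is bounded
uniformly in $x$. We have proved
\begin{equation}\label{bounded}
\Theta(x,r)\le C,\qquad\forall\,x\in\overline\Om\cap B_R(x_0),\
\forall\,r\le R .
\end{equation}
So $\nabla u$ is bounded in $\Om\cap B_R(x_0)$. The extension of $u$ is then
Lipschitz near $x_0$.

\medskip\noindent\emph{Step 3. A blow-up with constant flux.}
Let $\mathcal B$ be the set of the locally uniform limits of
$(u(x_0+r\,\cdot)-u(x_0))/r$ along sequences $r\to0$. It is nonempty,
equi-Lipschitz, compact for local uniform convergence, and invariant under
$v\mapsto v(r\,\cdot)/r$. By \eqref{almost}, \eqref{bounded} and Lemma
\ref{mono}, each $v\in\mathcal B$ satisfies $\dv\cA(\nabla v)=0$ in $\R^N$.
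Moreover, $\sigma(x_0+r\,\cdot)\to\cA(\nabla v)$ in $L^1_{loc}$ along the
corresponding sequence.

By Fatou's lemma, the functional
\[
W(v)=\int_{S^{N-1}}\max_{\xi\in K_\infty(v)}\xi\cdot e\;d\mathcal H^{N-1}(e)
=\int_{S^{N-1}}\sup_{\R^N}\partial_ev\;d\mathcal H^{N-1}(e)
\]
is lower semicontinuous on $\mathcal B$. Let $v$ be a minimizer, and let
$\tilde v\in\mathcal B$ be a limit of $v(r\,\cdot)/r$ along a sequence
$r\to0$. For every $r>0$ we have
$K_\infty(\tilde v)\subset K_r(v)\subset K_\infty(v)$. Since
$W(\tilde v)\ge W(v)$, these three convex sets have the same support
function, and so they are equal. By Proposition \ref{rigid}, $\cA(\nabla v)$
is a constant $\sigma_0$. Therefore
\begin{equation}\label{goodscale}
\liminf_{r\to0}\fint_{B_r(x_0)}|\sigma-\sigma_0|=0 .
\end{equation}

\medskip\noindent\emph{Step 4. Continuity.}
Given $\delta>0$, take $h$ from Lemma \ref{hlemma}. For small $r$ and
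$x\in\Om\cap B_r(x_0)$, let now $r_i=4^{-i}r$, $k_0=0$ and
\[
J_i=\fint_{B_{r_i}(x)}(h(\sigma)-k_i)_+,\qquad
k_{i+1}=k_i+C_2\big(J_i+r_i^{\lambda'}\big)^{1/(8N)} .
\]
By \eqref{H2}, \eqref{err} and \eqref{bounded}, we can fix $C_2$,
independently of $x$, $r$ and $i$, so that $h(\sigma_{x,r_i})\le k_{i+1}$ in
$B_{r_{i+1}}(x)$. Then \eqref{err} gives $J_{i+1}\le Cr_i^{\lambda'}$.
Summing over $i$,
\[
\sup_ik_i\le C\Big(\fint_{B_{2r}(x_0)}|\sigma-\sigma_0|
+r^{\lambda'}\Big)^{1/(8N)} .
\]
By \eqref{goodscale}, we can choose $r$ so that the right-hand side is at
most $1/2$. Since $J_i\to0$, we get $h(\sigma(x))\le1/2$ at every Lebesgue
point $x\in\Om\cap B_r(x_0)$ of $\sigma$. Thus $|\sigma-\sigma_0|<\delta$
a.e.\ in $\Om\cap B_r(x_0)$.

We have shown that $\sigma$ has an essential limit at every point of $\Om$ in
case (1), and of $\overline\Om$ in case (2). It therefore has a continuous
representative. In case (2) it follows that $\nabla u$ is bounded in $\Om$.

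Finally, let $x_0\in\partial\Om$. The function $v$ of Step 3 vanishes on the
tangent plane. If $\sigma_0\ne0$, then $\nabla v$ is a.e.\ a positive
multiple of $\sigma_0$, so $v$ is a strictly increasing function of
$\sigma_0\cdot x$. Hence $\sigma_0$ is normal to $\partial\Om$ at $x_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Assertion (1) follows from Theorem \ref{main}, \eqref{theta} and the identity
\[
\nabla\hat u=(1+c\hat\theta)|\hat\sigma|^{p'-2}\hat\sigma .
\]
Assume $\hat\sigma(x_0)\ne0$ and let $e=\hat\sigma(x_0)/|\hat\sigma(x_0)|$.
Given $\delta>0$, the same identity shows that, a.e.\ in a ball around $x_0$,
the derivative $\partial_e\hat u$ is bounded below by a positive constant and
$|\nabla\hat u-(\partial_e\hat u)e|\le\delta\,\partial_e\hat u$. So $x_0$ is
not a local extremum. At a local extremum we thus have $\hat\sigma=0$, and
(3) follows from (1). Moreover, near $x_0$ the level set through $x_0$ is a
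graph over $e^\perp$ with Lipschitz constant at most $\delta$. As $\delta$ is
arbitrary, it has a tangent plane at $x_0$, with normal $e$. This normal
depends continuously on $x_0$, which proves (2).
\end{proof}

\section{Conclusion}

We have shown that the flux of the relaxed two-phase problem \eqref{relaxed}
is continuous in every dimension, for all $p\in(1,\infty)$ and all sources in
$L^q$ with $q>N$. The result holds up to the boundary in $C^{1,\lambda}$
domains. It strengthens the boundedness statement of \cite[Theorem 4.1]{CCV}
under weaker hypotheses, and it complements the Sobolev estimates of that
theorem, which need a differentiable source. In terms of the design, the
optimal laminates have a continuous normal, and mixing is confined to the
relatively closed set $\{|\hat\sigma|=\hat\mu^{p-1}\}$ when $\hat\mu>0$.

The choice of the blow-up limit relies on compactness, so the proof gives no
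explicit modulus of continuity. We do not know whether the flux is H\"older
continuous.

\begin{thebibliography}{99}

\bibitem{Bon} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et
unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques
d\'eg\'en\'er\'es, \emph{Ann. Inst. Fourier} 19 (1969), 277--304.

\bibitem{BBJ} P. Bousquet, L. Brasco, V. Julin, Lipschitz regularity for
local minimizers of some widely degenerate problems, arXiv:1409.2162.

\bibitem{CM} C. Carstensen, S. M\"uller, Local stress regularity in scalar
nonconvex variational problems, \emph{SIAM J. Math. Anal.} 34 (2002),
495--509.

\bibitem{Cas} J. Casado-D\'iaz, Some smoothness results for the optimal
design of a two-composite material which minimizes the energy,
\emph{Calc. Var. Partial Differential Equations} 53 (2015), 649--673.

\bibitem{CCV} J. Casado-D\'iaz, C. Conca, D. V\'asquez-Varas, The
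maximization of the $p$-Laplacian energy for a two-phase material,
\emph{SIAM J. Control Optim.} 59 (2021). Statements are numbered as in the
arXiv version of January 2021.

\bibitem{CiMa} A. Cianchi, V. Maz'ya, Second-order two-sided estimates in
nonlinear elliptic problems, \emph{Arch. Ration. Mech. Anal.} 229 (2018),
569--599.

\bibitem{CF} M. Colombo, A. Figalli, Regularity results for very degenerate
elliptic equations, \emph{J. Math. Pures Appl.} 101 (2014), 94--117.

\bibitem{DSS} D. De Silva, O. Savin, Minimizers of convex functionals arising
in random surfaces, \emph{Duke Math. J.} 151 (2010), 487--532.

\bibitem{DiB} E. DiBenedetto, $C^{1+\alpha}$ local regularity of weak
solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 7 (1983),
827--850.

\bibitem{EG} L. C. Evans, R. F. Gariepy, \emph{Measure Theory and Fine
Properties of Functions}, CRC Press, 1992.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential
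Equations of Second Order}, Springer, 2001.

\bibitem{Giu} E. Giusti, \emph{Direct Methods in the Calculus of Variations},
World Scientific, 2003.

\bibitem{GKR} J. Goodman, R. V. Kohn, L. Reyna, Numerical study of a relaxed
variational problem from optimal design, \emph{Comput. Methods Appl. Mech.
Engrg.} 57 (1986), 107--127.

\bibitem{GM} U. Guarnotta, S. Mosconi, A general notion of uniform
ellipticity and the regularity of the stress field for elliptic equations in
divergence form, \emph{Anal. PDE} 16 (2023).

\bibitem{HL} Q. Han, F. Lin, \emph{Elliptic Partial Differential Equations},
2nd ed., Courant Lecture Notes 1, AMS, 2011.

\bibitem{KM} T. Kilpel\"ainen, J. Mal\'y, The Wiener test and potential
estimates for quasilinear elliptic equations, \emph{Acta Math.} 172 (1994),
137--161.

\bibitem{Lac} T. Lacombe, Average gradient localisation for degenerate
elliptic equations in the plane, arXiv:2601.03078.

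\bibitem{LT} X. Lamy, R. Tione, Hyperbolic regularization effects for
degenerate elliptic equations, arXiv:2601.04753.

\bibitem{Lie} G. M. Lieberman, Boundary regularity for solutions of
degenerate elliptic equations, \emph{Nonlinear Anal.} 12 (1988), 1203--1219.

\bibitem{Lle} B. Lledos, Regularity of the stress field for degenerate and/or
singular elliptic problems, \emph{Ann. Math. Blaise Pascal} 31 (2024),
83--135.

\bibitem{Moo} C. Mooney, Minimizers of convex functionals with small
degeneracy set, \emph{Calc. Var. Partial Differential Equations} 59 (2020);
arXiv:1903.03103.

\bibitem{MT} F. Murat, L. Tartar, Calculus of variations and homogenization,
in \emph{Topics in the Mathematical Modelling of Composite Materials},
Birkh\"auser, 1997, 139--173.

\bibitem{SV} F. Santambrogio, V. Vespri, Continuity in two dimensions for a
very degenerate elliptic equation, \emph{Nonlinear Anal.} 73 (2010),
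3832--3841.

\end{thebibliography}
\end{document}
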